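\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\ph}{\varphi}

\title[Non-primitive axes of Monster type]{A Sakuma bound for non-primitive axes of Monster type $(\frac14,\frac1{32})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the axial version of Sakuma's theorem, the product of the Miyamoto involutions of two primitive axes of Monster type $(\frac14,\frac1{32})$ has order at most $6$. We show that a uniform bound exists without primitivity. For any two axes of this type in a finite-dimensional commutative algebra of characteristic zero, the order of the product divides $2^5\cdot 3^4\cdot 5$. This is best possible at every prime $p\geq 5$.
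\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the hypotheses that are really needed in Sakuma's theorem. The $2A$-involutions of the Monster are the Miyamoto involutions of certain idempotents of the Griess algebra, which are axes of Monster type $(\frac14,\frac1{32})$. The product of two such involutions has order at most $6$, and the subalgebras generated by two such axes were described by S.~Norton~\cite{N96}. S.~Sakuma~\cite{S} obtained the same bound for any two Ising vectors in a real vertex operator algebra of moonshine type with a positive definite invariant form. His result was translated into a theorem on commutative algebras by A.~A.~Ivanov, D.~V.~Pasechnik, \'A.~Seress and S.~Shpectorov~\cite{IPSS}. Besides the fusion law, their setting involves
\begin{enumerate}
\item[-] {\it positivity} assumptions;
\item[-] the existence of a {\it Frobenius form};
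\item[-] {\it primitivity}, that is, each axis spans its own $1$-eigenspace.
\end{enumerate}
Positivity was removed by J.~I.~Hall, F.~Rehren and S.~Shpectorov~\cite{HRS}, and the Frobenius form by C.~Franchi, M.~Mainardis and S.~Shpectorov~\cite{FMS1}. See~\cite{MM} for an account of the corresponding work for other Monster types.

Primitivity has remained, and these proofs depend on it from the start. For a primitive axis $a_0$ and a second axis $a_1$, the vector $a_0(a_0a_1)$ is a linear combination of $a_0a_1$ and of axes, and this is what leads to a finite spanning set. Non-primitive axes, however, arise naturally. Examples are the diagonal axes in a direct sum, the idempotents $\one-a$ in a unital algebra in which $a$ is an axis of Jordan type $\frac{31}{32}$, and, for other parameters, the double axes of~\cite{DM}. For the smaller fusion law of Jordan type, H.~Cuypers has asked whether the theory can do without primitivity~\cite[Problem~4.1]{GS}, and the $2$-generated non-primitive algebras have been treated by T.~Yabe~\cite{Y}. For the Monster fusion law, finite-dimensional algebras of characteristic zero have finite Miyamoto groups, because $\frac12$ is not an eigenvalue (see~\cite{GMMS}). To our knowledge, no bound independent of the dimension was known for the order of a product of two Miyamoto involutions, nor even for its prime divisors.

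In this paper we remove primitivity. All algebras are commutative and defined over a field of characteristic zero, and no Frobenius form is assumed.

\begin{theorem}\label{main}
Let $a_0$ and $a_1$ be axes of Monster type $(\frac14,\frac1{32})$, not necessarily primitive, in an algebra $V$, and let $\tau_0$ and $\tau_1$ be their Miyamoto involutions. Suppose that $V$ is finite-dimensional or, more generally, that the orbits of $a_0$ and $a_1$ under $\langle\tau_0,\tau_1\rangle$ span a finite-dimensional subspace. Then the order of $\tau_0\tau_1$ divides
$$
12960=2^5\cdot 3^4\cdot 5 .
$$
\end{theorem}

The bound $6$ itself cannot survive: the orders $3$, $4$ and $5$ occur in the Griess algebra, so $60$ occurs in the direct sum of three copies of it. In particular, Theorem~\ref{main} is sharp at every prime $p\geq5$. We do not claim that the exponents of $2$ and $3$ are optimal, and we do not decide whether $\tau_0\tau_1$ can have infinite order in an infinite-dimensional algebra.

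The theorem applies in any dimension as soon as $\tau_0\tau_1$ has finite order. Thus a finite group with a single class of involutions and a dihedral subgroup of order $2p$, with $p\geq 7$ a prime, is never generated by Miyamoto involutions of axes of this type. This applies, for example, to $PSL_2(8)$ and to $J_1$.

The paper is arranged as follows. In Section~\ref{basics} we fix the notation and turn the fusion law into two bilinear identities. In Section~\ref{dihedral} we combine these identities with the action of a dihedral group. Sections~\ref{prime} and~\ref{power} deal with orbits of prime length and of prime power length, respectively. Together they give the following result, from which Theorem~\ref{main} is deduced in Section~\ref{proofs}.

\begin{theorem}\label{orbit}
Let $a$ be an axis of Monster type $(\frac14,\frac1{32})$ in an algebra $V$, with Miyamoto involution $\tau$, and let $T$ be an automorphism of $V$ such that $\tau T\tau=T^{-1}$. If the orbit of $a$ under $\langle T\rangle$ is finite, then its length divides $12960$.
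\end{theorem}

As in the primitive case, we use the invariance of the vectors $a_0a_1-\frac1{32}(a_0+a_1)$, and of their products, under dihedral groups. This device goes back to Sakuma~\cite{S}. We do not look for a spanning set of the algebra. The key point is that the resulting relations become very sparse once they are decomposed into eigenvectors of $T$, so that a few of them suffice to give a contradiction.

\section{Basics}\label{basics}

Let $V$ be a commutative, not necessarily associative, algebra over a field $\F$ of characteristic zero. For $x\in V$, let $\ad_x$ be the multiplication by $x$. An {\it axis} is a non-zero idempotent $a$ such that
$$
V=V_1\oplus V_0\oplus V_{1/4}\oplus V_{1/32},
$$
where $V_\lambda$ is the $\lambda$-eigenspace of $\ad_a$, and such that $V_\lambda V_\mu\subseteq\sum_{\nu\in\lambda\star\mu}V_\nu$ for the fusion law in Table~\ref{law}. Nothing is assumed about $\dim V_1$.

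\begin{table}[ht]
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|}
\hline
\star&1&0&\frac14&\frac1{32}\\ \hline\hline
1&1&\emptyset&\frac14&\frac1{32}\\ \hline
0&\emptyset&0&\frac14&\frac1{32}\\ \hline
\frac14&\frac14&\frac14&1,0&\frac1{32}\\ \hline
\frac1{32}&\frac1{32}&\frac1{32}&\frac1{32}&1,0,\frac14\\ \hline
\end{array}
$$
\caption{The fusion law of Monster type $(\frac14,\frac1{32})$}\label{law}
\end{table}

The {\it Miyamoto involution} $\tau_a$ is the automorphism of $V$ that negates $V_{1/32}$ and fixes the other three eigenspaces pointwise. Maps are written on the left, so that $\tau_{ga}=g\tau_ag^{-1}$ for every automorphism $g$.

An axis remains an axis in any subalgebra containing it and after any extension of scalars. It also remains an axis when an identity $\one$ is adjoined, since $\one-a$ is a $0$-eigenvector that acts on $V_\lambda$ as the scalar $1-\lambda$. If $a_0$ and $a_1$ are axes of $V$, then $(a_0,a_1)$ is an axis of $V\oplus V$.

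The next lemma is a standard tangent space argument (compare~\cite{GMMS}).

\begin{lemma}\label{finite}
A finite-dimensional subspace $U$ of $V$ contains only finitely many axes.
\end{lemma}
\begin{proof}
We may assume that $\F$ is algebraically closed. The idempotents in $U$ form an affine algebraic set, defined by $x^2-x=0$. At an axis $a$, the differential of $x^2-x$ is $2\ad_a-1$, which is injective. Hence $a$ is an isolated point, and an algebraic set has finitely many isolated points.
\end{proof}

For the rest of this section, $V$ has an identity $\one$, $a$ is an axis and $\tau:=\tau_a$. Set
$$
b:=32a-\one,\qquad K:=\ad_b,\qquad E:=\{x\in V\mid \tau x=x\}.
$$
Then $b^2=30b+31\cdot\one$, and $K$ acts on $V_1$, $V_0$, $V_{1/4}$, $V_{1/32}$ as $31$, $-1$, $7$, $0$, respectively. In particular $K\tau=\tau K=K$, and
\begin{equation}\label{cubic}
K^3=37K^2-179K-217\quad\mbox{on }E.
\end{equation}
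Let $P_+$ and $P_-$ be the projections of $E=V_1\oplus V_0\oplus V_{1/4}$ onto $V_1$ and $V_0$. Up to non-zero scalars, they are given by
\begin{equation}\label{proj}
K^2-6K-7\qquad\mbox{and}\qquad K^2-38K+217,
\end{equation}
respectively. Finally, for $x,y\in E$, set
$$
[x,y]:=x\cdot Ky-y\cdot Kx,\qquad\mbox{and let}\qquad \Phi:=-6K^2+229K-31 .
$$
The following lemma takes the place of the resurrection principle of~\cite{IPSS}.

\begin{lemma}\label{identities}
For all $x,y\in E$ we have
\begin{align}
K(x\cdot Ky)&=Kx\cdot Ky-7\,y\cdot Kx+7K(xy),\label{A}\\
K(Kx\cdot Ky)&=49\,Kx\cdot Ky-114(x\cdot Ky+y\cdot Kx)\label{B}\\
&\qquad-6(x\cdot K^2y+y\cdot K^2x)+\Phi(xy),\nonumber\\
P_-(x\cdot P_+y)&=P_+(x\cdot P_-y)=0.\label{C}
\end{align}
Moreover, $[x,y]\in V_{1/4}$ and $\ad_{(K-7)x}$ commutes with $K$ on $V$.
\end{lemma}
\begin{proof}
By bilinearity, we may assume that $Kx=\lambda x$ and $Ky=\mu y$. If $xy$ has a non-zero component with $K$-eigenvalue $\nu$, then, by the fusion law, $(\lambda,\mu,\nu)$ is one of
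$$
(\kappa,\kappa,\kappa),\quad(\kappa,7,7),\quad(7,\kappa,7),\quad(7,7,\kappa),\qquad\mbox{with }\kappa\in\{31,-1\}.
$$
Each of these triples satisfies $(\nu-\lambda)(\mu-7)=0$ and
$$
\lambda\mu\nu=49\lambda\mu-114(\lambda+\mu)-6(\lambda^2+\mu^2)-6\nu^2+229\nu-31 .
$$
This gives (\ref{A}) and (\ref{B}), and (\ref{C}) follows from the same list. By (\ref{A}), $K[x,y]=7[x,y]$. Finally, $(K-7)x$ lies in $V_1+V_0$, so multiplication by it preserves every eigenspace of $\ad_a$.
\end{proof}

Note that (\ref{A}) can also be written as
\begin{equation}\label{Aprime}
(K-7)\bigl(x\cdot(K-7)y\bigr)=(K-7)x\cdot(K-7)y .
\end{equation}

\section{The dihedral relations}\label{dihedral}

In Sections~\ref{dihedral}, \ref{prime} and \ref{power} we keep the above notation and assume the following.
\begin{enumerate}
\item[(H)] The field $\F$ is algebraically closed, $V$ has an identity, and $T$ is an automorphism of $V$ such that $\tau T\tau=T^{-1}$, $T^n=1$, and the orbit of $a$ under $\langle T\rangle$ has length exactly $n>1$.
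\end{enumerate}
Let $C$ be the subalgebra of the elements of $E$ that are fixed by $T$. For $y\in\Z/n\Z$, set
$$
S_y:=T^y+T^{-y},\qquad c_y:=S_yb,\qquad w_y:=Kc_y .
$$
The maps $S_y$ preserve $E$ and satisfy $S_yS_z=S_{y+z}+S_{y-z}$. Part (2) of the next lemma is the invariance property mentioned in the Introduction (see also~\cite[Section~2]{FMS2}).

\begin{lemma}\label{products}
Let $y,z\in\Z/n\Z$.
\begin{enumerate}
\item For $x\in E$ we have $KT^{\pm y}x=\frac12KS_yx$ and $c_yx=\frac12S_yKS_yx$. In particular, $c_yx=S_yKx$ for $x\in C$.
\item The vector $w_y=2\,b\cdot T^yb$ is fixed by $T^y$. In particular, $w_y\in C$ if $y$ is coprime to $n$.
\item $c_yc_z=\frac12S_y(w_{y+z}+w_{y-z})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $K=K\tau$, we have $KT^yx=KT^{-y}x$ for $x\in E$. Also, $\ad_{T^yb}=T^yKT^{-y}$. This gives (1), and (3) is the case $x=c_z$. By (1), $w_y=2\,b\cdot T^yb$. This vector is fixed by $\tau$, and by $T^y\tau$, which swaps $b$ and $T^yb$. Hence (2) holds.
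\end{proof}

The vector $w_0=60b+62\cdot\one$ is not in $C$. To correct this, set
$$
d_y:=c_y\ \mbox{ for }y\neq0,\qquad d_0:=c_0-60\cdot\one ,
$$
so that $Kd_0=62\cdot\one\in C$.

\begin{proposition}\label{master}
Suppose that each of $y$ and $z$ is either zero or coprime to $n$. Set
$$
g:=d_yd_z,\qquad t:=d_y\cdot Kd_z,\qquad t':=d_z\cdot Kd_y,\qquad \omega:=Kd_y\cdot Kd_z,
$$
and $Z:=S_y(t'-Kg)+S_z(t-Kg)$. Then $\omega\in C$ and
\begin{align}
d_y\cdot K^2d_z&=\omega-\tfrac72S_y(t'-Kg),\label{G}\\
K\omega&=37\omega-114(t+t')+21Z+\Phi g.\label{M}
\end{align}
If $y$ and $z$ are coprime to $n$, then $Z=[c_{y+z}+c_{y-z},\,c_y+c_z]$.
\end{proposition}
\begin{proof}
The vectors $Kd_y$ and $Kd_z$ lie in $C$, and so does $\omega$. For $x\in C$ we have
$$
d_y\cdot Kx=\tfrac12S_yK(d_yx).
$$
Indeed, for $y\neq0$ this follows from Lemma~\ref{products}(1), and for $y=0$ it holds because $\ad_{d_0}=2K-60$ commutes with $K$. Take $x=Kd_z$. By (\ref{A}), $Kt=\omega-7t'+7Kg$, and (\ref{G}) follows. Substituting (\ref{G}), and the same formula with $y$ and $z$ swapped, in (\ref{B}) we get (\ref{M}).

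Let $y$ and $z$ be coprime to $n$. As $w_y\in C$, we have $S_yt'=(c_{y+z}+c_{y-z})w_y$. By Lemma~\ref{products},
$$
S_yKg=\tfrac12S_yKS_y(w_{y+z}+w_{y-z})=c_y(w_{y+z}+w_{y-z}).
$$
Hence $S_y(t'-Kg)=[c_{y+z}+c_{y-z},c_y]$, and the last claim follows by symmetry.
\end{proof}

\section{The prime case}\label{prime}

In this section $n\geq5$ is a prime, so that Proposition~\ref{master} holds for all $y$ and $z$. Set $s_y:=Kd_y\in C$ and $v_y:=Ks_y$. From Lemma~\ref{products} and $b^2=30b+31\cdot\one$ we get, for all $y$ and $z$,
\begin{align}
d_ys_z&=S_yv_z-60\delta_{y,0}s_z,\label{ds}\\
d_yd_z&=s_{y+z}+s_{y-z}+30(\delta_{y,z}+\delta_{y,-z})d_y-60\delta_{y,0}d_z-60\delta_{z,0}d_y,\label{dd}
\end{align}
where $\delta$ is the Kronecker symbol. Let $\Pi:=\frac1n\sum_yT^y$, which projects $E$ onto $C$, and set
$$
\ep:=\frac{30}n,\qquad m:=\frac1{2n}\sum_yd_y=\Pi b-\ep\one,\qquad u:=Km=\frac1{2n}\sum_ys_y .
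$$
Both $m$ and $u$ lie in $C$, and
\begin{equation}\label{adm}
mx=\Pi Kx-\ep x\quad\mbox{for }x\in C.
\end{equation}
Set $k:=u-7m=(K-7)m$ and $\Lambda:=\ad_k$. Since $k\in C$, the map $\Lambda$ commutes with $T$ and $\tau$. By Lemma~\ref{identities}, it commutes with $K$, and hence with every $\ad_{c_y}$.

\begin{lemma}\label{mv}
For $z\neq0$ we have $mv_z=us_z=\Lambda s_z+7ms_z$.
\end{lemma}
\begin{proof}
By (\ref{ds}) and (\ref{dd}),
$$
\sum_yS_y(d_zs_y)=\sum_yS_yS_zv_y=\sum_yS_y(v_{y+z}+v_{y-z})=\sum_yS_yK(d_yd_z),
$$
because the Kronecker terms contribute $120s_z-120s_z=0$ to the last sum. Summing (\ref{G}) over $y$ therefore gives $mv_z=us_z$. The second equality follows from $u=k+7m$.
\end{proof}

\begin{lemma}\label{Lambda}
We have $\Lambda b\in C$, and $ms_y=ms_z$ for all $y,z\neq0$.
\end{lemma}
\begin{proof}
Set $c:=c_y-c_z$, $w:=Kc\in C$, $v:=Kw$ and $j:=mw\in C$. For $x\in C$ we have $cx=(S_y-S_z)Kx$. Since $Km=u\in C$ and $Ku=\Lambda b+7u$, we get
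$$
cm=0,\qquad cu=\Lambda c,\qquad c\cdot Ku=\Lambda w+7\Lambda c .
$$
By Lemma~\ref{mv}, $mv=uw=\Lambda w+7j$. Identities (\ref{A}) and (\ref{B}) for the pair $(m,c)$ now read
$$
Kj=\Lambda w+7j-7\Lambda c,\qquad \Lambda v+7Kj=37\Lambda w+187j-156\Lambda c .
$$
Eliminating $Kj$, we obtain
\begin{equation}\label{j}
138j=\Lambda(v-30w+107c)=(K^2-30K+107)\Lambda c .
\end{equation}
We have $\Pi c=0$ and, by (\ref{adm}), $\Pi v=j+\ep w$. So applying $\Pi$ to (\ref{j}) gives $(138-\Lambda)j=(\ep-30)\Lambda w$. Thus $x:=\Lambda c$ satisfies
$$
(138-\Lambda)(K^2-30K+107)x=138(\ep-30)Kx .
$$
Let $x_{31}$, $x_{-1}$, $x_7$ be the components of $x$ in the eigenspaces of $K$. Then $138-\Lambda$ acts on them as $\ep-30$ times $31$, $-1$, $-\frac{161}9$, respectively. These three scalars are distinct, so each $x_\kappa$ is the image of $x$ under a polynomial in $\Lambda$. From $\Pi x=0$ and $Kx\in C$ we deduce $\Pi x_\kappa=0$ and $\kappa x_\kappa\in C$, whence $x_\kappa=0$.

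Therefore $\Lambda c=0$ and, by (\ref{j}), $j=0$. In particular, $(S_1-S_2)\Lambda b=0$. Since $n\geq5$ is a prime, $\zeta+\zeta^{-1}\neq\zeta^2+\zeta^{-2}$ for every $n$-th root of unity $\zeta\neq1$. Hence $\Lambda b\in C$.
\end{proof}

Let $I$ be the largest $K$-invariant subspace of $C$. If $x\in C$ and $(K-7)x\in I$, then $x\in I$. We write $\equiv$ for congruence of vectors modulo $I$.

\begin{lemma}\label{average}
We have $m\in I$. Moreover, for all $y$ and $z$,
$$
\Pi Ks_z\equiv\ep s_z\qquad\mbox{and}\qquad \Pi K(s_ys_z)\equiv\ep s_ys_z .
$$
\end{lemma}
\begin{proof}
The vectors $k$ and $Kk=\Lambda b$ lie in $C$, and $K^2k=\Lambda b^2=30Kk+31k$. Hence $k\in I$, and so $m,u\in I$. Let $M$ be the smallest subspace of $V$ that contains $\one$ and is invariant under $K$ and $T$. Since $\Lambda\one=k$, we have $\Lambda M\subseteq I$. By (\ref{ds}), $M$ contains $s_z$ and $d_ys_z$.

The map $\ad_m$ commutes with $T$ and, by (\ref{adm}), preserves $I$. For $z\neq0$, Lemma~\ref{Lambda} gives $2n\,mu=62m+(n-1)ms_z$. So $ms_z\in I$ and, by Lemma~\ref{mv}, $mv_z\in I$. Also $ms_0=62m$ and $mv_0=62u$ lie in $I$.

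With the notation of Proposition~\ref{master}, it follows from (\ref{ds}) and (\ref{dd}) that $mt$, $mt'$ and $m\cdot Kg$ lie in $I$. By (\ref{A}), $(K-7)t=\omega-7(t+t')+7Kg$, so that $m\omega\equiv m\cdot(K-7)t$. Now (\ref{Aprime}) yields
$$
(K-7)(m\omega)\equiv\Lambda(K-7)t\equiv0 .
$$
Since $m\omega\in C$, we get $m\omega\in I$. Both congruences follow from (\ref{adm}).
\end{proof}

Since $Tb\neq b$, there are a primitive $n$-th root of unity $\zeta$ and a linear form $\ell$ on $V$ such that $\ell(Tx)=\zeta\ell(x)$ for all $x$, and $\ell(b)\neq0$. The form $\ell$ vanishes on $C$. For $\te\in\Z/n\Z$, set $\hat d_\te:=\frac1n\sum_y\zeta^{\te y}d_y$, define $\hat s_\te$ and $\hat v_\te$ in the same way, and let
$$
f_\te:=\ell(\hat v_\te),\qquad \gamma:=\ep\,\ell(b)\neq0 .
$$
Then $f_{-\te}=f_\te$. Since $\hat d_0=2m\in I$, we have $f_0=0$. Since $\sum_\te\hat v_\te=v_0=62b$, we have
\begin{equation}\label{sum}
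f_1+f_2+\dots+f_{(n-1)/2}=\tfrac{31n}{30}\gamma .
\end{equation}

\begin{proposition}\label{system}
Let $\te,\ph\notin\{0,\pm1\}$. Let $e:=1$ if $\te=\pm\ph$ and $e:=0$ otherwise, and let $N$ be the number of signs for which $\te\pm\ph\in\{1,-1\}$. For a family $(x_\rho)$ indexed by $\Z/n\Z$, write $\Delta x:=x_{\te+\ph}+x_{\te-\ph}-2x_\te-2x_\ph$. Then
\begin{multline}\label{eqs}
144(f_\te+f_\ph)-77\Delta f+e\left(\tfrac{217n}5-84\right)f_\te\\
=\left(124+e\left(62+\tfrac{434n}5\right)\right)\gamma+N\left(\tfrac{37n}{30}-1\right)\bigl(21(f_\te+f_\ph)+31\gamma\bigr).
\end{multline}
\end{proposition}
\begin{proof}
Regard $g$, $t$, $t'$, $\omega$ and $Z$ as functions of $(y,z)$. Set $\hat g:=n^{-2}\sum_{y,z}\zeta^{\te y+\ph z}g$, and similarly for the others, so that (\ref{M}) holds for the transforms. By (\ref{dd}) and (\ref{cubic}),
\begin{gather*}
\hat g=e\hat s_\te+\ep\Delta\hat d,\\
\Phi\hat d_\rho=-6\hat v_\rho+229\hat s_\rho-31\hat d_\rho,\qquad
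\Phi\hat s_\rho=7\hat v_\rho+1043\hat s_\rho+1302\hat d_\rho .
\end{gather*}
We compute $\ell(K\hat\omega)$ in two ways.

First apply $\Pi$ to (\ref{M}). We have $\Pi\hat d_\rho=-2\ep\one$ for $\rho\neq0$, so that $\Pi\Delta\hat d\equiv(4+2e)\ep\one$. By Lemma~\ref{average}, $\Pi\hat v_\rho\equiv\ep\hat s_\rho$ and $\Pi K\hat\omega\equiv\ep\hat\omega$. Using also (\ref{ds}), we find
\begin{align*}
\Pi(\hat t+\hat t')&=-2\ep(\hat s_\te+\hat s_\ph),\\
\Pi\hat Z&\equiv-4\ep(\hat s_\te+\hat s_\ph)-4\ep(e\hat s_\te+\Delta\hat s),\\
\Pi\Phi\hat g&\equiv e\bigl((1043+7\ep)\hat s_\te-2604\ep\one\bigr)+\ep(229-6\ep)\Delta\hat s-31(4+2e)\ep^2\one .
\end{align*}
Substitute these in (\ref{M}) and apply the form $x\mapsto\ell(Kx)$, which vanishes on $I$. This gives
\begin{multline}\label{first}
(\ep-37)\ell(K\hat\omega)=144\ep(f_\te+f_\ph)+\ep(145-6\ep)\Delta f-124\ep\gamma\\
+e\bigl((1043-77\ep)f_\te-62(\ep+42)\gamma\bigr).
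\end{multline}

Next apply $\ell$ directly to (\ref{M}). By (\ref{ds}), $\ell(t)$ and $\ell(S_zt)$ depend on $y$ only through a factor $\zeta^y+\zeta^{-y}$. Their transforms vanish, because $\te\neq\pm1$. The same holds for $\ell(t')$ and $\ell(S_yt')$, because $\ph\neq\pm1$. By (\ref{dd}), $\ell(Kg)=\ell(v_{y+z}+v_{y-z})$, and it follows that $\ell(\hat Z)=-N(f_\te+f_\ph)$. Finally, $\ell(\hat d_\rho)$ equals $\ell(b)$ for $\rho=\pm1$ and is zero otherwise. Hence
\begin{equation}\label{second}
\ell(K\hat\omega)=7ef_\te-6\ep\Delta f-N\bigl(21(f_\te+f_\ph)+31\gamma\bigr).
\end{equation}
Substituting (\ref{second}) in (\ref{first}) and dividing by $\ep$, we get (\ref{eqs}).
\end{proof}

\begin{remark}
For $n=5$ the equations (\ref{sum}) and (\ref{eqs}) must have a solution with $\gamma\neq0$. In the Norton--Sakuma algebra $5A$ one has $v_y-6s_y-7c_y=-384a$ for $y\neq0$. With $\ell(b)=1$ this gives $f_1=19$, $f_2=12$ and $\gamma=6$, and both sides of (\ref{eqs}) for $\te=\ph=2$ equal $3565$.
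\end{remark}

\begin{proposition}\label{noprime}
Under hypothesis {\rm (H)}, $n$ is not a prime greater than $5$.
\end{proposition}
\begin{proof}
Let $n\geq7$ be a prime. Equations (\ref{sum}) and (\ref{eqs}) form a homogeneous linear system in $\gamma,f_1,\dots,f_{(n-1)/2}$. Its coefficients are rational numbers with denominators coprime to $7$. We show that its reduction modulo $7$ has only the trivial solution. The system then has full column rank over $\Q$, and hence over $\F$, which contradicts $\gamma\neq0$.

Over the field with $7$ elements, (\ref{eqs}) becomes
\begin{equation}\label{mod7}
4(f_\te+f_\ph)=\bigl(5+6e+3(n-1)N\bigr)\gamma .
\end{equation}
If $n\geq11$, then $N=0$ for each of the pairs $(2,2)$, $(4,4)$ and $(2,4)$. The first two give $f_2=f_4=4\gamma$, and the third gives $32\gamma=5\gamma$. If $n=7$, then the pairs $(2,2)$, $(3,3)$ and $(2,3)$ have $N=0$, $1$ and $1$, respectively. They give $f_2=4\gamma$, $f_3=\gamma$ and $20\gamma=23\gamma$.

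In both cases $\gamma=0$. Then (\ref{mod7}) with $\te=\ph$ gives $f_\te=0$ for $\te\notin\{0,\pm1\}$, and (\ref{sum}) gives $f_1=0$.
\end{proof}

\section{The prime power case}\label{power}

In this section $n=qh$ is a power of the prime $p$, as in one of the rows of Table~\ref{cases}. The new difficulty is that $w_y$ need not lie in $C$ when $p$ divides $y$. For this reason we decompose $V$ with respect to $T^q$ rather than $T$.

\begin{table}[ht]
$$
\begin{array}{c|c|c|c|c}
n&p&q&h&\mu\\ \hline
64&2&8&8&3\\
243&3&27&9&4\\
25&5&5&5&2
\end{array}
$$
\caption{The three prime powers}\label{cases}
\end{table}

Fix a primitive $h$-th root of unity $\zeta$. For $\te\in\Z/h\Z$, let $V^{(\te)}$ be the $\zeta^\te$-eigenspace of $T^q$, let $\Pi_\te$ be the projection onto it, and set
$$
E^{(\te)}:=E\cap(V^{(\te)}+V^{(-\te)}),\qquad b_\te:=\Pi_\te b .
$$
We have $\tau\Pi_\te=\Pi_{-\te}\tau$ and $V^{(\te)}V^{(\ph)}\subseteq V^{(\te+\ph)}$. Hence
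\begin{equation}\label{graded}
b_\te x=\Pi_{\te+\ph}Kx\quad\mbox{for }x\in V^{(\ph)} .
\end{equation}
For $x\in E$ we have $K\Pi_\te x=K\Pi_{-\te}x$. So the map $D:=\ad_{b_0}$ satisfies
\begin{equation}\label{D}
Dx=\tfrac12(\Pi_\te+\Pi_{-\te})Kx\quad\mbox{for }x\in E^{(\te)} .
\end{equation}
We shall often use that $\pm2,\pm3\notin\{0,\pm1\}$ in $\Z/h\Z$. For $i\in\Z$, set
$$
c(i,\te):=\frac1h\sum_{k=0}^{h-1}\zeta^{-\te k}c_{i+qk}=(1+\tau)T^ib_\te\in E^{(\te)},\qquad w(i,\te):=Kc(i,\te).
$$
Then $c(-i,-\te)=c(i,\te)$ and $c(i+q,\te)=\zeta^\te c(i,\te)$.

\begin{lemma}\label{modes}
Suppose that $q\nmid i$.
\begin{enumerate}
\item The vector $w(i,\te)$ is fixed by $T^i$. It lies in $E^{(0)}$, and it lies in $C$ if $p\nmid i$.
\item For $x\in E^{(0)}$ we have $c(i,\te)x=\frac12(1+\tau)T^i\Pi_\te KS_ix\in E^{(\te)}$.
\item The product $b_\te\cdot T^ib_\ph$ equals $\frac12w(i,\ph)$ if $\te+\ph=0$, and is zero otherwise.
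\end{enumerate}
\end{lemma}
\begin{proof}
Each $T^{i+qk}$ generates the group $\langle T^i\rangle$, which contains $T^q$. So (1) follows from Lemma~\ref{products}(2). For (2), write $c(i,\te)x=(1+\tau)T^i(b_\te\cdot T^{-i}x)$ and use (\ref{graded}) and Lemma~\ref{products}(1). By (\ref{graded}), $b_\te\cdot T^ib_\ph=\frac12\Pi_{\te+\ph}w(i,\ph)$, and so (3) follows from (1).
\end{proof}

Call a pair of integers $(i,j)$ {\it separated} if $q$ divides neither $i$ nor $j$ and, when $p\neq5$, neither of $i\pm j$.

\begin{lemma}\label{separated}
Let $(i,j)$ be separated, and set $x:=c(i,\te)$ and $y:=c(j,\ph)$.
\begin{enumerate}
\item If $\te\neq\pm\ph$ and $q$ divides neither of $i\pm j$, then $xy=0$.
\item If $\te\neq\pm\ph$, then $K(x\cdot Ky)+7\,y\cdot Kx\in E^{(0)}$.
\item If $\te\neq0$ and $\ph\neq0$, then $D[x,y]\in V_{1/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Lemma~\ref{modes}(3).

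By (\ref{A}), for (2) it suffices to show that $K(xy)\in E^{(0)}$. By (1), we may assume that $p=5$ and $j\equiv\pm i\pmod 5$. Rescaling $y$, and changing the sign of $\ph$ if necessary, we may then assume that $j=i$. The vectors $w_{5k}$ with $5\nmid k$ lie in $E^{(0)}$, and $b^2=30b+31\cdot\one$. Hence $Kb_\ph\in6b+E^{(0)}$, so that $b_\te b_\ph=6b_{\te+\ph}$. By Lemma~\ref{modes}(3), $T^ib_\te\cdot T^{-i}b_{-\ph}=0$. Therefore $xy=6c(i,\te+\ph)$, and $K(xy)\in E^{(0)}$ by Lemma~\ref{modes}(1).

For (3), suppose first that $\te\neq\pm\ph$. Then $x\cdot Ky\in E^{(\te)}$ and, by (2), $K(x\cdot Ky)\in E^{(0)}+E^{(\ph)}$. So $D(x\cdot Ky)=0$ by (\ref{D}), and likewise $D(y\cdot Kx)=0$. If $\te=\pm\ph$, then $[x,y]\in E^{(\te)}\cap V_{1/4}$, and $D[x,y]$ is a multiple of $[x,y]$ by (\ref{D}).
\end{proof}

Call $(i,j)$ {\it admissible} if $p\nmid ij$, $q$ divides neither of $i\pm j$ and, when $p\neq5$, $q$ divides none of $2i\pm j$ and $i\pm2j$. Then $(j\pm i,i)$ and $(i\pm j,j)$ are separated. With $\mu$ as in Table~\ref{cases}, the pairs $(i,\pm\mu i)$ and $(\pm\mu i,i)$ are admissible whenever $p\nmid i$.

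\begin{lemma}\label{transform}
Let $(i,j)$ be admissible and let $\te\neq\pm\ph$. Set
\begin{gather*}
t:=c(i,\te)w(j,\ph),\qquad t':=c(j,\ph)w(i,\te),\qquad \omega:=w(i,\te)w(j,\ph),\\
Z:=\sum_{\pm}\Bigl(\bigl[c(j\pm i,\ph),\,c(i,\te\mp\ph)\bigr]+\bigl[c(i\pm j,\te),\,c(j,\ph\mp\te)\bigr]\Bigr).
\end{gather*}
Then $t\in E^{(\te)}$, $t'\in E^{(\ph)}$, $\omega\in C$, $Z\in V_{1/4}$, and
\begin{gather*}
Kt=\omega-7t',\qquad Kt'=\omega-7t,\\
K\omega=37\omega-114(t+t')+21Z,\qquad K^2t=30\omega-65t-114t'+21Z .
\end{gather*}
\end{lemma}
\begin{proof}
The four memberships follow from Lemmas~\ref{modes} and~\ref{identities}. By Lemma~\ref{separated}(1), $c(i,\te)c(j,\ph)=0$, so the first two formulas are instances of (\ref{A}). For the third, write (\ref{M}) for $y=i+qk$ and $z=j+ql$, using the last claim of Proposition~\ref{master}. Then multiply by $h^{-2}\zeta^{-\te k-\ph l}$ and sum over $k$ and $l$. The fourth formula follows from the other three.
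\end{proof}

\begin{proposition}\label{support}
\
\begin{enumerate}
\item If $p\nmid j$ and $\ph\neq0$, then $Kw(j,\ph)\in E^{(0)}+E^{(\ph)}$.
\item If $(i,j)$ is admissible, then $c(i+j,1)w(i,1)=c(i,1)w(i+j,1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first show that, in Lemma~\ref{transform}, $t=0$ and $Z=0$ whenever $\te$, $\ph$ and $\te\pm\ph$ are all non-zero. In this case $\Pi_0$ annihilates $t$, $t'$ and $Z$, so $D\omega=\Pi_0K\omega=37\omega$. By (\ref{D}), $Dt=Dt'=0$, and by Lemma~\ref{separated}(3), $DZ\in V_{1/4}$. Hence
\begin{align*}
D(K^2-6K-7)t&=24\cdot37\,\omega+21DZ,\\
D(K^2-38K+217)t&=-8\cdot37\,\omega+21DZ .
\end{align*}
Since $b_0\in E$, (\ref{proj}) and (\ref{C}) give $P_-\omega=P_+\omega=0$. Thus $K\omega=7\omega$, and comparing with $\Pi_0K\omega=37\omega$ we get $\omega=0$. Then $K(t+t')=-7(t+t')$. As $-7$ is not an eigenvalue of $K$, we have $t=-t'\in E^{(\te)}\cap E^{(\ph)}=0$, and so $Z=0$ as well.

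For (1), set $v:=Kw(j,\ph)$ and $i:=\mu j$, and let $\te\notin\{0,\pm\ph\}$. By the above and Lemma~\ref{modes}(2), $(1+\tau)T^i\Pi_\te v=0$. If $\te\neq-\te$, this gives $\Pi_\te v=0$. Otherwise $p=2$, $\te=4$, and the equation says that $T^{2i}$ negates $\Pi_4v$. Then $T^{8i}$ fixes $\Pi_4v$. But $T^{8i}$ acts as $-1$ on $V^{(4)}$, so again $\Pi_4v=0$.

For (2), take $(\te,\ph)=(2,1)$. The component of $Z=0$ in $E^{(1)}$ is
$$
\bigl[c(i+j,1),c(i,1)\bigr]+c(j-i,1)w(i,3)-c(j,-1)w(i+j,2).
$$
By (1) and Lemma~\ref{modes}(2), $c(j-i,1)w(i,3)=0$ and $c(i+j,2)w(j,-1)=0$. By the latter equality and Lemma~\ref{separated}(2), $c(j,-1)w(i+j,2)$ lies in $E^{(0)}\cap E^{(1)}=0$. So the bracket vanishes.
\end{proof}

From now on, set
$$
c:=c(1,1),\qquad w:=Kc\in C,\qquad v:=Kw .
$$
By Proposition~\ref{support}(1), $v=v^{(0)}+v^{(1)}$ with $v^{(0)}\in E^{(0)}$ and $v^{(1)}\in E^{(1)}$.

\begin{lemma}\label{Kv}
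We have $Kv^{(1)}=w(2,1)w(-1,1)+7v^{(0)}$. In particular, $Kv^{(1)}\in E^{(0)}$.
\end{lemma}
\begin{proof}
For $q\nmid l$, set $F_l:=\frac12T^{-l}\Pi_1KS_1w(l,1)\in V^{(1)}$. This vector depends only on $l$ modulo $q$. By Lemma~\ref{modes}(2), for $q\nmid i$,
\begin{equation}\label{F}
c(i,1)w(l,1)=(1+\tau)T^{i+l}F_l ,
\end{equation}
provided that $S_iw(l,1)=S_1w(l,1)$. This condition holds if $p\nmid l$. It also holds if $p=2$ and $i$ is odd, because then $T^4$ fixes $w(l,1)$.

The map $1+\tau$ is injective on $V^{(1)}$. So Proposition~\ref{support}(2) gives $F_i=F_{i+j}$ for every admissible pair $(i,j)$ such that $p=2$ or $p\nmid i+j$. If $p$ is odd, we get $F_i=F_{(1+\mu)i}$ for all $i$ coprime to $p$, and $1+\mu$ is a primitive root modulo $q$. If $p=2$, the pairs $(i,3i)$ and $(-1,3)$ give $F_i=F_4$ for all odd $i$, and $F_{-1}=F_2$. In all cases $F_1=F_{-1}=F_2$. Hence, by (\ref{F}),
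$$
c(2,1)w(-1,1)=c(-1,1)w(2,1)=(1+\tau)TF_1=v^{(1)} .
$$
By Lemma~\ref{modes}(3),
$$
c(2,1)c(-1,1)=(1+\tau)\bigl(T^2b_1\cdot(T^{-1}b_1+Tb_{-1})\bigr)=w .
$$
Thus (\ref{A}) gives $Kv^{(1)}=w(2,1)w(-1,1)-7v^{(1)}+7v$, as required.
\end{proof}

Set $W:=E^{(0)}+E^{(1)}$.

\begin{lemma}\label{rigid}
Let $x\in E^{(1)}$ be such that $Kx\in E^{(0)}$ and $K^2x\in W$, and let $y$ be the component of $K^2x$ in $E^{(1)}$. If $Ky\in W$, then $y+7Kx\in V_{1/4}$.
\end{lemma}
\begin{proof}
Set $\Pi':=\Pi_1+\Pi_{-1}$ and $r:=b_1+b_{-1}+4(b_2+b_{-2})\in E$. Let $z$ be a vector with $Kz\in W$. By (\ref{graded}), if $z\in E^{(0)}$, then $rz=\Pi'Kz$. If $z\in E^{(1)}$, then
$$
(b_1+b_{-1})z=\Pi_0Kz\qquad\mbox{and}\qquad(b_2+b_{-2})z=\tfrac12\Pi'Kz .
$$
In both cases $rz=\Pi'Kz+K\Pi'z$. By (\ref{cubic}), $K^3x\in W$, so this formula applies to $x$, $Kx$, $y$ and $K^2x-y$. We obtain
$$
rx=Kx,\qquad r\cdot Kx=y,\qquad r\cdot K^2x=37y-217x+Ky ,
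$$
and therefore
\begin{align*}
r\cdot(K^2-6K-7)x&=(K+31)(y-7x),\\
r\cdot(K^2-38K+217)x&=(K-1)(y+217x).
\end{align*}
By (\ref{proj}) and (\ref{C}), $P_-$ annihilates the first vector and $P_+$ annihilates the second. This says that $30P_-(y+7Kx)=0$ and $30P_+(y+7Kx)=0$.
\end{proof}

\begin{proposition}\label{nopower}
Under hypothesis {\rm (H)}, $n\notin\{25,64,243\}$.
\end{proposition}
\begin{proof}
Suppose otherwise. We show that $c=0$. By Lemma~\ref{Kv}, we can apply Lemma~\ref{rigid} to $x=c$, and we get $v^{(1)}+7w\in V_{1/4}$. Hence
\begin{equation}\label{v}
Kv^{(1)}=49w-7v^{(0)},\qquad P_\pm v^{(1)}=-7KP_\pm c,\qquad P_\pm v^{(0)}=(K^2+7K)P_\pm c .
\end{equation}
Comparing with Lemma~\ref{Kv}, we find $14v^{(0)}=49w-w(2,1)w(-1,1)$. So $v^{(0)}$ is fixed by $T^2$, by Lemma~\ref{modes}(1). If $p$ is odd, then $v^{(0)}\in C$, and if $p=2$, then $\mu\pm1$ are even. In all cases $S_{\mu\pm1}v^{(0)}=2v^{(0)}$.

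Now use Lemma~\ref{transform} with $(i,\te)=(1,1)$ and $(j,\ph)=(\mu,0)$. By Lemma~\ref{modes}(2), $c(l,0)w=S_lv^{(0)}$ for $q\nmid l$. Thus $t'=S_\mu v^{(0)}$, and $Z=4v^{(0)}+z$ for some $z\in E^{(1)}$. Since $Z\in V_{1/4}$ and $Kv^{(0)}=K^3c-Kv^{(1)}\in W$, we have
$$
Kz\in W\qquad\mbox{and}\qquad P_\pm z=-4P_\pm v^{(0)} .
$$
Moreover, $t\in E^{(1)}$, $Kt\in E^{(0)}$, $K^2t\in W$, and the component of $K^2t$ in $E^{(1)}$ is $-65t+21z$. So Lemma~\ref{rigid} applies to $x=t$ and gives $(7K-65)P_\pm t=84P_\pm v^{(0)}$. By (\ref{v}), this means that
\begin{equation}\label{t}
P_+t=651P_+c\qquad\mbox{and}\qquad P_-t=7P_-c .
\end{equation}

We claim that $v^{(0)}\in C$ also when $p=2$. By (\ref{v}) and (\ref{t}), the vector $x:=8t-217c+23v^{(1)}$ satisfies $P_\pm x=0$, so that $Kx=7x$. Since $x\in E^{(1)}$ and $Kx\in E^{(0)}$, we get $Kx=0$, that is,
$$
(56S_\mu+161)v^{(0)}=8\omega+910w\in C .
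$$
Apply $1-T$. As $T$ negates $(1-T)v^{(0)}$ and $\mu=3$, we obtain $49(1-T)v^{(0)}=0$, and the claim follows.

Hence $t'=2v^{(0)}$ in all cases. Since $t-t'=[c,c(\mu,0)]\in V_{1/4}$, we deduce from (\ref{v}) that
$$
P_+t=2356P_+c\qquad\mbox{and}\qquad P_-t=-12P_-c .
$$
Together with (\ref{t}), this gives $P_\pm c=0$. So $7c=w\in E^{(0)}\cap E^{(1)}=0$.

It follows that $b_1=0$. The primitive $h$-th root of unity $\zeta$ was arbitrary, so $b$ has no component on which $T^q$ acts with order $h$. Then $T^{n/p}$ fixes $b$, and hence $a$, against (H).
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{orbit}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{orbit}]
Suppose that the length of the orbit does not divide $2^5\cdot3^4\cdot5$. Then it has a divisor $n$ which is a prime greater than $5$ or one of $25$, $64$, $243$. Replacing $T$ by a power, we may assume that the orbit has length $n$. Extend the scalars to an algebraic closure, adjoin an identity fixed by $T$, and pass to the subalgebra generated by the identity and the orbit of $a$. This subalgebra is invariant under $T$ and $\tau$, and $T^n$ acts trivially on it. Thus (H) holds, which contradicts Proposition~\ref{noprime} or Proposition~\ref{nopower}.
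\end{proof}

The two axes in Theorem~\ref{main} need not be swapped by an automorphism. Since primitivity is no longer required, we can reduce to that case by a direct sum.

\begin{proof}[Proof of Theorem~\ref{main}]
Set $\rho:=\tau_1\tau_0$ and, for $i\in\Z$, $a_{2i}:=\rho^ia_0$ and $a_{2i+1}:=\rho^ia_1$. Each $a_i$ is an axis, with Miyamoto involution $\rho^i\tau_0$. By Lemma~\ref{finite}, the set $\{a_i\mid i\in\Z\}$ is finite.

In $V\oplus V$, consider the axis $a:=(a_0,a_1)$, whose Miyamoto involution is $\tau=(\tau_0,\tau_1)$, and the automorphism $T(x,y):=(y,\rho x)$. Then
$$
\tau T\tau(x,y)=(\rho^{-1}y,x)=T^{-1}(x,y)\qquad\mbox{and}\qquad T^ia=(a_i,a_{i+1}).
$$
So the orbit of $a$ is finite and, by Theorem~\ref{orbit}, its length $n$ divides $12960$. From $a_n=a_0$ we get $\rho^n\tau_0=\tau_0$, that is, $\rho^n=1$.
\end{proof}

\end{document}
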